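\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}

\begin{document}

\begin{center}
{\Large \bf The centrifugal term and regular dynamics\\ of Yang-Mills and Higgs fields.\\ \vspace{0.2cm}
Invariant tori and the $M^{4/3}$ law}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study spatially homogeneous $SU(2)\otimes U(1)$ gauge and Higgs fields with the one-loop effective potential and a centrifugal constant $M$. We prove upper and lower bounds on the share of phase space that is not covered by primary invariant tori. Both bounds are powers of one explicit small parameter. It follows that, once $M$ exceeds an explicit value, the critical density of energy is of order $M^{4/3}$ and is not linear in $M$. For still larger $M$ the transition disappears: most motions are regular at every density of energy. We also prove that for each $M$ order returns at high densities of energy.
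\end{abstract}

Spatially homogeneous configurations are the simplest setting for the study of chaos in gauge theories \cite{Book}. Pure Yang-Mills fields of this kind behave chaotically at all energies \cite{Savvidy}, while a Higgs condensate makes their motion regular at low energies \cite{Berman}. A condensate generated by the Coleman-Weinberg mechanism \cite{CW} has the same effect, both in scalar electrodynamics \cite{MM} and in the electroweak model \cite{KK}.

In the work \cite{KKP} Kuvshinov, Kuzmin and Piatrou restored the centrifugal term in the electroweak model. From the Toda criterion they found that the critical density of energy grows approximately linearly with the centrifugal constant $M$, with good accuracy for small $M$. This criterion tests the curvature of the potential and does not decide whether trajectories are regular \cite{Salasnich}. Related models have since been studied numerically, for example in \cite{Coil}. We know of no later work that bounds the size of the regular region of this model or revises the linear law.

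In this paper we bound that region from both sides, using the equations of motion themselves. The existence of tori in slow-fast systems goes back to Arnold \cite{Arnold}, and exponentially accurate averaging to Neishtadt \cite{N81,N84}. The closest physical picture is Chirikov's treatment of a magnetic trap \cite{Chirikov}, where a kick-and-twist map and the standard-map criterion predict an exponentially thin chaotic layer. Our lower bound makes that mechanism rigorous for the present model. For the upper bound the general theorems are not enough, because the orbits become arbitrarily long, the fast frequency can approach zero, and the potential is not analytic. Most of the work goes into estimates that are uniform in these limits.

Let $q_1=r\cos\varphi$ and $q_2=r\sin\varphi$ be the amplitudes of two equally polarized $W$ fields, let $M=r^2\dot\varphi\ge0$, and let $\rho$ be the Higgs field. The Hamiltonian of \cite{KKP} is
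\begin{equation}\label{H}
H=\frac12\Big(p_r^2+p^2+\frac{M^2}{r^2}\Big)+\frac18g^2\rho^2r^2+U(\rho),
\end{equation}
and its one-loop potential can be written as
\[
U=B\rho^4\Big(\ln\frac{\rho^2}{v^2}-\frac12\Big),\qquad
B=\frac{3g^4}{128\pi^2}\Big(1+\frac1{2\cos^4\theta_w}\Big).
\]
The scalar self-coupling and the renormalization scale enter only through the vacuum value $v$. For $M=0$ the radius $r$ is reflected at zero. We count the density of energy $E$ from $U(0)=0$ and put $\kappa=4B/g^2$.

The infimum of the potential energy over $r$ is $W(|\rho|)$, where $W(\rho)=\frac12gM\rho+U(\rho)$. For $M>0$, differentiation gives
\begin{equation}\label{Mc}
\min_{\rho>0}\frac{4W(\rho)}{g^2\rho^4}=\frac{2\kappa}3\ln\frac M{M_c},\qquad M_c=\frac13e^{-1/4}g\kappa v^3,
\end{equation}
the minimum being at $\rho^3=3M/(g\kappa)$. So for $M>M_c$ every motion has $E>0$. For $E>0$ let $a$ be the largest root of $W(a)=E$, which is the largest possible Higgs amplitude. We introduce
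\begin{equation}\label{par}
\eps=\frac{ga^2}{2\sqrt E},\qquad Y=\frac{gM^2}{2E^{3/2}},\qquad \Lambda=\frac{e^{Y}}{\eps}.
\end{equation}

We call an invariant two-torus \emph{primary} if it meets the Poincar\'e section $\rho=0$, $p>0$ in a single closed curve, on which the return map is conjugate to an irrational rotation. The shell $H=E$ has infinite volume because of the channel $\rho\approx0$, $r\to\infty$. We therefore normalize the Liouville measure on the interaction region $r\le4\sqrt E/(ga)$; a larger numerical factor would serve equally well. Let $\Delta(E,M)$ be the (outer) measure of the initial data in this region that lie on no primary torus.

Below, $c$ and $C$ denote positive constants that may change from line to line. They depend only on a fixed upper bound for $\kappa$, as do $\eps_0$, $\delta_0$ and the constants implied by $O(\cdot)$. The notation $A\asymp A'$ means $cA'\le A\le CA'$.

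\begin{theorem}
There is $\eps_0>0$ such that for all $M\ge0$ and $E>0$ with $\eps\le\eps_0$,
\begin{equation}\label{main}
\big(\eps e^{-Y}\big)^{C}\le\Delta(E,M)\le\big(\eps e^{-Y}\big)^{c}.
\end{equation}
\end{theorem}

For a tolerance $\delta$ we define the critical density of energy as the point where more than a share $\delta$ is first lost from the primary tori:
\[
E_{cr}(M,\delta)=\inf\{E>0:\ \Delta(E,M)>\delta\}.
\]

\begin{theorem}
There is $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, $M\ge2M_c$ and $S=\kappa\ln(M/M_c)$. Then
\begin{align}
E_{cr}&\ge c\,\Big(\frac{gM^2}{\ln(1/\delta)}\Big)^{2/3}&&\text{always},\label{a}\\
E_{cr}&\le C\Big(\frac{gM^2}{\ln(1/\delta)}\Big)^{2/3}&&\text{if }S\le\delta^{-c},\label{b}\\
E_{cr}&=\infty&&\text{if }S\ge\delta^{-C}.\label{c}
\end{align}
For large $S$ one has $S^{-C}\le\sup_E\Delta\le S^{-c}$. For every fixed $M\ge0$ and all sufficiently large $E$ one has $(\ln E)^{-C}\le\Delta\le(\ln E)^{-c}$.
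\end{theorem}

To prove these statements we pass to the variables
\[
\rho=ay,\qquad r=\frac{2\sqrt E}{ga}\,x,\qquad s=\frac{ga}2\,t,\qquad P=\frac p{\sqrt E}=\eps\dot y,
\]
where a dot now means $d/ds$. The energy shell becomes
\begin{equation}\label{shell}
\frac{\dot x^2}2+\frac{m^2}{2x^2}+h=1,\qquad h=\frac{P^2}2+\frac{x^2y^2}2+u(y),
\end{equation}
with
\[
m=\frac{gaM}{2E},\qquad u=by^4+\kappa\eps^2y^4\ln y^2,\qquad
b=\kappa\eps^2\Big(\ln\frac{a^2}{v^2}-\frac12\Big)=1-m .
\]
Here $|y|\le1$ and $Y=m^2/\eps$. The interaction region is $x\le2$.

The coefficient $b$ cannot be very negative. If $b<0$, use $W(ay)>0$ at $\ln y^2=|b|/(2\kappa\eps^2)$. This gives $|b|y^3<2(1+|b|)$, while $y^3\ge3|b|/(4\kappa\eps^2)$. Hence $|b|\le C\eps$. With $b_0=\max(b,0)$ we therefore have, for small $\eps$,
\begin{equation}\label{basic}
|b-b_0|\le C\eps,\qquad \ln\Lambda\le C/\eps,\qquad \max(b_0,m)\ge\tfrac12 .
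\end{equation}
The Liouville measure is uniform in $(x,y)$ and in the direction of $(\dot x,P)$, so the interaction region has measure $\asymp1$.

Put $X=x^2$, $D=x\dot x$ and $\tau=s/\eps$. With a prime for $d/d\tau$, the equations of motion are
\begin{equation}\label{eq}
\begin{gathered}
y'=P,\qquad P'=-Xy-u_y,\\
X'=2\eps D,\qquad D'=\eps\big(2-2h-Xy^2\big),\qquad h'=\eps Dy^2 .
\end{gathered}
\end{equation}
They conserve $2X(1-h)-D^2=m^2$ and have no singularity at $x=0$. Identifying $(y,P)$ with $(-y,-P)$, we regard the section $y=0$ as the surface
\[
\Sigma:\qquad D^2=2X(1-h)-m^2,\qquad 0<h\le1 .
\]
Let $F$ take a point of $\Sigma$ to the next zero of $y$. It preserves the area $|dx\wedge d\dot x|=|dX\wedge dh/(2D)|$, and the full return map is $F^2$.

\medskip
First we prove the upper bound in (\ref{main}). We fix a small $\gamma\in(0,\frac12]$ later. Until then all constants are independent of $\gamma$, and $\eps_0$ is chosen after $\gamma$.

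Consider the frozen oscillator $h=P^2/2+Xy^2/2+b_0y^4$. Let $I(X,h)$ be its action, $h_0(X,I)$ the inverse function, $\tau_0$ the half-period and $\langle\cdot\rangle$ the time average. Thus $\partial_Xh_0=\langle y^2\rangle/2$. Put
\[
\omega^2=X+\sqrt{b_0h},\qquad
\cD=\{X\ge m^2/2,\ \ 0<h\le2,\ \ I\ge\Lambda^{-\gamma}\}.
\]
Near a point $(X_*,h_*)\in\cD$ we use the local scales
\begin{equation}\label{scale}
X=\omega_*^2\hat X,\quad D=\omega_*\hat D,\quad h=h_*\hat h,\quad
y=\frac{\sqrt{h_*}}{\omega_*}\hat y,\quad P=\sqrt{h_*}\hat P,\quad \tau=\frac{\hat\tau}{\omega_*}.
\end{equation}
The \emph{local discs} are the complex sets $|\hat X-\hat X_*|<c$, $|\hat h-1|<c$.

\begin{lemma}
In $\cD$ we have $I\asymp h/\omega$, $\tau_0\asymp1/\omega$, $\langle y^2\rangle\asymp h/\omega^2$ and
\begin{equation}\label{L1}
\omega^2\asymp X+I^{2/3},\qquad \frac\eps{\omega^2}\le\frac C{\ln\Lambda},\qquad \partial_X^2(Xh_0)\asymp\frac I\omega .
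\end{equation}
The functions $I,\tau_0,\langle y^2\rangle$ are holomorphic, with the same orders of magnitude, in the local discs.
\end{lemma}

\begin{proof}
In the scales (\ref{scale}) the potential is $\hat X\hat y^2/2+\hat b\hat y^4$, with $\hat X_*+\hat b^{1/2}=1$. This is a compact family of single wells, taken at energy $1$. That gives the first three relations and the holomorphic extension.

If $b_0\ge\frac12$, then $\omega^2\asymp X+\sqrt{I\omega}$. Otherwise $X\ge\frac18$ and $I\le C$. In both cases $\omega^2\asymp X+I^{2/3}$, so
\[
\omega^2/\eps\ge c\,\big(Y+\Lambda^{-2\gamma/3}/\eps\big).
\]
If $Y\ge\ln(1/\eps)$, then $Y\ge\frac12\ln\Lambda$. If not, then $\Lambda\le\eps^{-2}$ and the second term is at least $\eps^{-1/3}\ge c\ln\Lambda$. This proves the middle estimate.

For the last one, let $\alpha$ be the amplitude and put $y=\alpha\sin\phi$, $\chi=2b_0\alpha^2/X$ and $R=(1+\chi+\chi\sin^2\phi)^{1/2}$. Then
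\[
I=\frac{\alpha^2\sqrt X}{2\pi}\oint R\cos^2\phi\,d\phi,\qquad
\langle y^2\rangle=\alpha^2\,\frac{\oint R^{-1}\sin^2\phi\,d\phi}{\oint R^{-1}d\phi}.
\]
Let $X$ increase at fixed $I$. The first formula shows that $\chi$ does not increase and $\alpha^2\sqrt X$ does not decrease. The quotient in the second formula decreases with $\chi$, because $\partial_\chi\ln R$ increases with $\sin^2\phi$. So $\sqrt X\,\partial_Xh_0$ is nondecreasing in $X$. Therefore $\partial_X^2(Xh_0)\ge\frac32\partial_Xh_0\asymp I/\omega$. The upper bound is Cauchy's estimate.
\end{proof}

Next we approximate $F$ by a flow. We use the following theorem of Benettin and Giorgilli \cite{BG}, a quantitative form of \cite{N84} (see also \cite{GV}). Let $F_\eps$ be holomorphic and bounded for $z$ in a polydisc and $|\eps|<c$, with $F_0=\mathrm{id}$. Let $\sum_{k\ge1}\eps^kV_k$ be the unique formal vector field whose time-one map is $F_\eps$. Then on a smaller polydisc $|V_k|\le C(Ck)^{k-1}$. For $N|\eps|\le c$, the time-one map of the sum of the first $N$ terms differs from $F_\eps$ by at most $C|\eps|(CN|\eps|)^N$. The constants depend only on the domains and on the bound for $F_\eps$.

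\begin{lemma}
On the part of $\Sigma$ over $\cD$ there is an area-preserving analytic vector field $V$ with components $V^X=Df_1$ and $V^h=Df_1f_2$, where $f_1,f_2$ depend only on $(X,h)$ and
\begin{equation}\label{f}
f_1=2\eps\tau_0\big(1+O(\eps/\omega^2)\big),\qquad f_2=\tfrac12\langle y^2\rangle\big(1+O(\eps/\omega^2)\big).
\end{equation}
Its time-one map differs from $F$ by at most $\eps\Lambda^{-c_1+C\gamma}$, with a constant $c_1>0$. These estimates hold over the local discs around every point of $\cD$.
\end{lemma}

\begin{proof}
Put $\hat\eps=\eps/\omega_*^2$. In the scales (\ref{scale}) the slow equations in (\ref{eq}) become
\[
\hat X'=2\hat\eps\hat D,\qquad \hat D'=\hat\eps\,(2-2h_*\hat h-h_*\hat X\hat y^2),\qquad \hat h'=\hat\eps\hat D\hat y^2 .
\]
The potential differs from the frozen one by
\[
\frac{h_*}{\omega_*^4}\,\hat y^4\Big(b-b_0+\kappa\eps^2\ln\frac{h_*}{\omega_*^2}+\kappa\eps^2\ln\hat y^2\Big).
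\]
By Lemma 1, $|\ln(h_*/\omega_*^2)|\le C\ln\Lambda$ and $h_*/\omega_*^4\le C\min(1,\omega_*^{-4})\le C\omega_*^{-2}$. By (\ref{basic}) the coefficients of $\hat y^4$ and $\hat y^4\ln\hat y^2$ in this difference are thus $O(\hat\eps)$.

Now keep $u$ fixed and treat the explicit $\hat\eps$ in the slow equations as a complex parameter. Write $\hat y=\varrho\sin\phi$, $\hat P=\varrho\cos\phi$. On the real unperturbed orbit $\varrho\asymp1$ and $\phi'\asymp1$, so we can take the \emph{real} angle $\phi\in[0,\pi]$ as the independent variable. Since $\ln\hat y^2=\ln\varrho^2+\ln\sin^2\phi$, the resulting equations are holomorphic in $(\hat X,\hat D,\varrho,\hat\eps)$ and continuous in $\phi$. Hence, despite the logarithm in $U$, the map $F$ is holomorphic and uniformly bounded for $(\hat X,\hat h)$ in the local discs, $|\hat D|<6$ and $|\hat\eps|<c$. It is the identity at $\hat\eps=0$. The complexified surface $\Sigma$ over these discs lies in $|\hat D|<3$.

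Apply the quoted theorem with $N=\lfloor c\ln\Lambda\rfloor$, the same $N$ at every point. By (\ref{L1}) we can choose $c$ so that $CN\hat\eps\le e^{-1}$. The error is then $O(\hat\eps e^{-N})$ in local scales, which gives the stated bound. The truncated field $V$ differs from its first term by $O(\hat\eps^2)$, and the first term is the integral of the slow equations over half an oscillation. The formal field is unique, so the local definitions agree on overlaps.

For every value of the parameter, $F$ preserves $2X(1-h)-D^2$ and the area on $\Sigma$, and the reflection $D\to-D$ conjugates $F$ to $F^{-1}$. Each $V_k$ inherits these properties. In particular $V^X$ and $V^h$ are odd in $D$. Dividing by $D$ and substituting $D^2=2X(1-h)-m^2$ gives (\ref{f}).
\end{proof}

The orbits of $V$ therefore satisfy $dh/dX=f_2(X,h)$, an equation that is regular at the turning points $D=0$. Let $h(X,j)$ be its solution with $I=j$ at $X=m^2/2$. By (\ref{f}), $d\ln I/dX=O(\eps/\omega^4)$ along this solution, and by Lemma 1
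\[
\int_{m^2/2}^\infty\frac{\eps\,dX}{(X+j^{2/3})^2}=\frac{\eps}{m^2/2+j^{2/3}}\le\frac C{\ln\Lambda}.
\]
Integrating along the real axis and then along short complex segments, we get
\begin{equation}\label{hN}
h(X,j)=h_0(X,j)\big(1+O(1/\ln\Lambda)\big)
\end{equation}
for $|X-X_*|<c\omega_*^2$ and $|j-j_*|<cj_*$, whenever $(X_*,h_0(X_*,j_*))\in\cD$.

Put $Q(X,j)=2X(1-h(X,j))-m^2$. From (\ref{hN}), (\ref{L1}) and Cauchy's estimates, on smaller discs,
\begin{equation}\label{Q}
\mathrm{Re}\,(-Q_{XX})\asymp|Q_{XX}|\asymp j/\omega\ge cj^2,\qquad |\partial_jh|\asymp\omega ,
\end{equation}
and $\partial_jh>0$ at real points. So $Q$ is strictly concave in $X$ and decreasing in $j$. It is nonpositive at $X=m^2/2$ and wherever $h\ge1$.

Consequently, for $\Lambda^{-\gamma}\le j<j_{\max}$, where $j_{\max}\asymp1$, the function $Q$ is positive exactly on an interval $(X_-,X_+)$. These intervals are nested and shrink to a point as $j\to j_{\max}$. The curves $D^2=Q(X,j)$ are nested closed orbits of $V$. Put $w=X_+-X_-$. Since $h\asymp j\sqrt X$ for $X\ge1$,
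\begin{equation}\label{w}
X_++j^{2/3}\asymp j^{-2},\qquad\text{and}\quad w\asymp j^{-2}\ \text{ for small }j .
\end{equation}
Write $Q=(X-X_-)(X_+-X)G$. By the Hermite-Genocchi formula for divided differences, $G$ is an average of $-Q_{XX}/2$ over the triangle with vertices $X_-,X,X_+$. Hence $cj^2\le\mathrm{Re}\,G\le|G|\le C$ in the convex set
\[
\mathcal K=\bigcup_{X_-\le\xi\le X_+}\{|X-\xi|\le c(\xi+j^{2/3})\}.
\]
The period of the orbit is
\[
T(j)=2\int_{X_-}^{X_+}\frac{dX}{f_1\sqrt Q},
\]
and the area between neighbouring orbits is $\frac12f_1\,\partial_jh\,T\,dj\asymp\eps T\,dj$.

\begin{lemma}
We have $cw\le\eps T\le Cj^{-2}$. There is $\beta_0>0$ such that for $0<\eta<1$ the orbits with $|\eps j^3T'(j)|<\eta$ occupy an area at most $C\eta^{\beta_0}\Lambda^\gamma\ln\Lambda$.
\end{lemma}

\begin{proof}
The lower bound follows from $f_1\sqrt Q\le C(\eps/\omega)\sqrt X\le C\eps$.

For the upper bound, fix a real $j_*\le j_{\max}$ and write $T$ as an integral over the boundary of the corresponding set $\mathcal K$. On this contour $|X-X_-|\ge c\omega^2$ and, by (\ref{w}), $|X-X_+|\ge cj_*^{-2}$. Thus $|Q|\ge c\omega^2$ there. Changing $j$ by at most $c'j_*$ changes $Q$ by $O(c'\omega^2)$. For small $c'$ the same contour therefore serves for all complex $j$ with $|j-j_*|<c'j_*$. The integrand is $O(1/\eps)$ and the contour has length $O(j_*^{-2})$. So $T$ is holomorphic in this disc and $|\eps T|\le Cj_*^{-2}$.

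It follows that $\Phi=\eps j^3T'(j)$, as a function of $\ln j$, is holomorphic and bounded in a fixed neighbourhood of $[-\gamma\ln\Lambda,\ln j_{\max}]$. Take a subinterval of a large fixed length $L$, starting at $\ln j_1$. By (\ref{w}), $\eps T\ge cj_1^{-2}$ at its left end, while $\eps T\le Ce^{-2L}j_1^{-2}$ at its right end. Hence $|\Phi|\ge c$ somewhere on it.

By Cartan's estimate \cite{Levin}, a function holomorphic and bounded in a fixed neighbourhood of a segment, and at least $c$ in modulus somewhere on the segment, is smaller than $\eta$ only on a subset of length at most $C\eta^{\beta_0}$. There are $O(\ln\Lambda)$ subintervals, and the area element is at most $C\Lambda^\gamma\,d\ln j$.
\end{proof}

We discard two sets of orbits. Those with $w<\Lambda^{-\gamma}$ lie in a strip of width $\Lambda^{-\gamma/2}$ in $x$, so their area is $O(\Lambda^{-\gamma/2})$. Those with $|\Phi|<2\eta$, where $\eta=\Lambda^{-3\gamma/\beta_0}$, have area at most $\Lambda^{-\gamma}$ by Lemma 3. On the remaining orbits we introduce angles $\psi$ and $\phi$ by
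\[
X=X_-+w\sin^2\frac\psi2,\qquad D=\frac w2\sqrt G\,\sin\psi,\qquad
\phi=\frac{2\pi}T\int_0^\psi\frac{d\psi}{f_1\sqrt G}.
\]
The quantities $w$, $G$, $\omega$, $f_1/\eps$, $\eps T$, $\partial_jh$ and $|Q_X(X_\pm)|=wG$ all lie between $\Lambda^{-C\gamma}$ and $\Lambda^{C\gamma}$. So the chart $(\phi,j)$ and its inverse are holomorphic in neighbourhoods of size $\Lambda^{-C\gamma}$, with derivatives at most $\Lambda^{C\gamma}$. In this chart the flow of $V$ is a rotation with frequency $\Omega=2\pi/T$, and Lemma 2 gives
\begin{equation}\label{twist}
\begin{gathered}
F(\phi,j)=(\phi+\Omega(j),\,j)+O(\eps\Lambda^{-c_1+C\gamma}),\\
\eps\Lambda^{-C\gamma}\le|\Omega'|\le\eps\Lambda^{C\gamma},\qquad |\Omega''|\le\eps\Lambda^{C\gamma}.
\end{gathered}
\end{equation}

We now use the twist theorem with a measure estimate \cite{Lazutkin,Poschel,Shang}. There is an integer $k$ with the following property. Suppose a smooth exact area-preserving map, defined for $|z|\le2$, is $\zeta$-close in $C^k$ to $(\phi,z)\mapsto(\phi+\phi_0\pm z,z)$, with $\zeta$ small. Then it has invariant graphs, on each of which it is conjugate to an irrational rotation, and they cover $|z|\le1$ up to an area $C\zeta^c$. The constants do not depend on $\phi_0$.

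Divide the range $j\ge2\Lambda^{-\gamma}$ into cells of half-length $\ell=\Lambda^{-c_1/4}$, and keep each cell that contains a remaining orbit. In a cell with centre $j_*$ put $j=j_*+\ell z$ and
\[
n=\Big\lceil\frac1{\ell|\Omega'(j_*)|}\Big\rceil\le\frac{\Lambda^{C\gamma}}{\eps\ell}.
\]
For small $\gamma$, (\ref{twist}) holds on the doubled cell. Iterate it $n$ times in a complex neighbourhood of width $\Lambda^{-C\gamma}$ in $(\phi,z)$. The accumulated error in $z$ is at most $\ell^{-2}\Lambda^{-c_1+C\gamma}$. The error in $\phi$ is of the same order, because $n\ell|\Omega'|\asymp1$. The function $n\Omega$ differs from $\phi_0\pm z$ by at most $\ell\Lambda^{C\gamma}$. Replacing $z$ by the normalized area coordinate changes it by at most $\ell\Lambda^{C\gamma}$ as well.

By Cauchy's estimates, $F^n$ is within $\Lambda^{-c_1/4+C\gamma}$ of the standard twist in $C^k$. It is exact, since the curves $j=\mathrm{const}$ bound discs on which $F$ preserves area. The total area of all cells is at most $\Lambda^{C\gamma}$. We now fix $\gamma$ so small that the twist theorem applies and leaves uncovered a total area at most $\Lambda^{-\gamma}$.

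Each curve $\Gamma$ so obtained is invariant under $F$ itself. Indeed, $\Gamma$ and $F\Gamma$ go around the annulus and enclose equal areas, so they intersect. Both are minimal sets of $F^n$, so they coincide. On $\Gamma$ the map $F$ commutes with an irrational rotation and is therefore a rotation too. Thus $\Gamma$ is the trace of a primary torus. We have shown that primary tori cover the part $I\ge3\Lambda^{-\gamma}$ of $\Sigma$ up to an area $O(\Lambda^{-\gamma/2})$.

It remains to pass from the section to the region $x\le2$. For $|y|\ge1/\Lambda$, (\ref{basic}) gives $u\ge(b_0-C\eps)y^4$. Also, either $b_0\ge\frac12$ or $X\ge\frac19$. Hence for such $y$
\[
h\ge\tfrac12\big(Xy^2/2+b_0y^4\big)\ge cy^4 .
\]
The points with $h\le C\Lambda^{-\gamma}$ therefore have $|y|\le C\Lambda^{-\gamma/4}$, and their measure is $O(\Lambda^{-\gamma/4})$. Every other point has $I\ge4\Lambda^{-\gamma}$ and bounded $\hat y$. By the rescaled equations of Lemma 2, it reaches $\Sigma$ within a time $\tau\le C/\omega\le C\Lambda^{\gamma/3}$, and it arrives with $I\ge3\Lambda^{-\gamma}$. In a flow tube the Liouville measure is $dx\,d\dot x\,d\tau$. Hence $\Delta\le C\Lambda^{-\gamma/6}$, which proves the upper bound in (\ref{main}).

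\medskip
Second, we prove the lower bound, by showing that primary tori avoid a layer around the solutions $y\equiv0$. For $x\ge\Lambda$ define $J$ and $\theta$ by
\[
\sqrt x\,y=\sqrt{2J}\sin\theta,\qquad P/\sqrt x=\sqrt{2J}\cos\theta .
\]
The next lemma is a version, with controlled errors, of the two steps of Chirikov's map \cite{Chirikov}. The Weber equation in its second part is also familiar from the theory of preheating \cite{KLS}.

\begin{lemma}
Let $K$ be a large constant and let $0<J\le3\Lambda^{-K}$.

{\rm(i)} A point with $x\ge\Lambda$ belongs to an excursion that begins and ends transversally on $x=\Lambda$. Along it $J$ is constant up to a factor $1+O(\Lambda^{-2})$, and $\theta$ increases by
\begin{equation}\label{Theta}
\Theta=\frac{4\sqrt2}{3\eps J^2}\big(1+O(\Lambda^{-2})\big).
\end{equation}

{\rm(ii)} There is a phase $\theta_*$ such that an orbit entering $x<\Lambda$ with $\theta\equiv\theta_*\pmod\pi$ leaves this region with $J$ multiplied by at most $1-3/\Lambda$. The same holds backwards in time with the phase $-\theta_*$.
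\end{lemma}

\begin{proof}
(i) We use $|u_y|\le Cy^2$ and $1/\eps\le\Lambda$, and put $\sigma=\sqrt J/(\eps x^{3/2})$. The equations of motion and (\ref{shell}) give
\begin{gather*}
\frac{\dot J}J=-\frac{\dot x}x\cos2\theta+O(\sigma),\qquad
\dot\theta=\frac x\eps+\frac{\dot x}{2x}\sin2\theta+O(\sigma),\\
\ddot x=-J+J\cos2\theta+\frac{m^2}{x^3},\qquad \frac{\dot x^2}2=1-Jx+O(\Lambda^{-2}).
\end{gather*}
Consequently
\begin{align}
\frac d{ds}\Big(\ln J+\frac{\eps\dot x}{2x^2}\sin2\theta\Big)&=O(x^{-3}+\sigma),\label{J}\\
\frac d{ds}\Big(\dot x-\frac{\eps J}{2x}\sin2\theta\Big)&=-J\big(1+O(\Lambda^{-2})\big)+\frac{m^2}{x^3}.\label{v}
\end{align}
Let $J_1$ be the initial value of $J$, and follow the orbit in both directions while $x\ge\Lambda$ and $J_1/2<J<2J_1$. Where $x\le1/(4J_1)$, the energy relation gives $|\dot x|\ge\frac12$. Where $x\ge1/(4J_1)$, the right side of (\ref{v}) is below $-J_1/4$, so the orbit stays there for a time $O(1/J_1)$. Thus it goes out once and comes back, and $\int(x^{-3}+\sigma)\,ds=O(\Lambda^{-2})$. By (\ref{J}), $J=J_1(1+O(\Lambda^{-2}))$, so the restriction on $J$ is never violated.

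Counting $s$ from the start of the excursion, (\ref{v}) gives $\dot x=\sqrt2-J_1s+O(\Lambda^{-2})$. At the end $\dot x=-\sqrt2+O(\Lambda^{-2})$. Since $J_1x=1-\dot x^2/2+O(\Lambda^{-2})$, we obtain $\int x\,ds=\frac{4\sqrt2}3J_1^{-2}(1+O(\Lambda^{-2}))$. This proves (\ref{Theta}).

(ii) On the solution $y\equiv0$ we have $X=X_0(s)=2s^2+m^2/2$. The linearized Higgs equation is
\begin{equation}\label{Weber}
\eps^2\ddot y+X_0(s)\,y=0 .
\end{equation}
The logarithmic derivative of $P^2+(X_0+\eps)y^2$ is at most $|\dot X_0|/(X_0+\eps)+(X_0+\eps)^{-1/2}$ in modulus. Its integral over $|s|\le\Lambda$ is $O(\ln\Lambda)$, so the propagator of (\ref{Weber}) on this interval is bounded by $\Lambda^C$.

Let the nonlinear orbit enter with action $J$. As long as $|y|+|P|\le\Lambda^C\sqrt J$, equations (\ref{eq}) give $X-X_0=O(\Lambda^CJ)$. The terms omitted in (\ref{Weber}) are then $O(\Lambda^CJ)$. By variation of constants, $(y,P)$ differs from the linear solution by $O(\Lambda^CJ)$, and the exit time shifts by $O(\Lambda^CJ)$. For large $K$ this justifies the assumed bound on $(y,P)$, and the exit value of $J$ equals the linear one up to a factor $1+O(\Lambda^{-2})$.

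Equation (\ref{Weber}) is Weber's equation. By its connection formulae \cite[\S12.14]{DLMF}, it has a real solution with
\[
\frac{J(+\infty)}{J(-\infty)}=\big(\sqrt{1+\beta^2}-\beta\big)^2\le e^{-\beta},\qquad
\beta=\exp\Big(-\frac{\pi Y}{4\sqrt2}\Big)\ge\Lambda^{-3/5}.
\]
The computation (\ref{J}), with $x=\sqrt{X_0}$ and $\sigma=0$, shows that $J(\pm\infty)$ agree with the values at $x=\Lambda$ up to factors $1+O(\Lambda^{-2})$. We take for $\theta_*$ the entry phase of this solution. The last assertion follows by time reversal.
\end{proof}

Suppose that a primary torus meets the set $x\ge\Lambda$, $J\le\Lambda^{-K}$. Let $J_0$ be the minimum of $J$ on the part of the torus with $x\ge\Lambda$. It is positive, because the orbits with $y\equiv0$ are unbounded. Let $\Gamma$ be the trace of the torus on $y=0$, $P>0$. For a point of $\Gamma$ lying on an excursion, let $\Theta_-$ be the phase gained since its beginning and $\Theta_+$ the phase still to be gained. These are continuous functions of the point. As $\theta\equiv0$ on $\Gamma$, the excursion begins with phase $-\Theta_-$ and ends with phase $\Theta_+$.

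On the excursion through the minimum choose $z_0\in\Gamma$ with $\Theta_\pm>2\pi$, and let $z_1\in\Gamma$ be the next crossing. Move along $\Gamma$ from $z_0$ towards $z_1$. Stop at the first point where one of the following happens.
\begin{itemize}
\item We reach $z_1$. Then $\Theta_+$ has changed by $2\pi$.
\item We reach $x=\Lambda$. Then one of $\Theta_\pm$ has dropped to zero.
\item We reach $J=(1+1/\Lambda)J_0$. Then, by (\ref{Theta}), $\Theta_++\Theta_-$ has changed by at least $c/(\Lambda\eps J_0^2)>2\pi$.
\end{itemize}
In each case one of $\Theta_\pm$ has changed by more than $\pi$. So some point of this arc has $\Theta_+\equiv\theta_*$ or $\Theta_-\equiv\theta_*$ modulo $\pi$. By Lemma 4 its orbit contains a point with $x=\Lambda$ and
\[
J\le(1+1/\Lambda)(1-3/\Lambda)\big(1+O(\Lambda^{-2})\big)J_0<J_0 .
\]
This contradicts the choice of $J_0$.

Now take the initial data with $\frac32\le x\le2$, $\dot x>0$ and $|y|,|P|\le\Lambda^{-K'}$. If $K'$ is large, the comparison with (\ref{Weber}) shows that they reach $x=\Lambda$ with $J\le\Lambda^{-K}$. So they lie on no primary torus. Their measure is at least $c\Lambda^{-2K'}$. This completes the proof of Theorem 1.

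\medskip
Third, we derive Theorem 2. By (\ref{Mc}), $U(a)\ge-\frac12gM_ca$. For $M\ge2M_c$ this gives $E\ge gMa/4$, that is $m\le2$. Also $\eps^{-2}=4W(a)/(g^2a^4)$. Hence
\begin{equation}\label{two}
\eps\le4/Y,\qquad \eps^{-2}\ge\tfrac23S .
\end{equation}
If $Y\ge C\ln(1/\delta)$, the first inequality allows us to apply Theorem 1, and $\Delta\le e^{-cY}\le\delta$. This is (\ref{a}). If $S$ is large, the second inequality allows us to apply it at every energy, and $\Delta\le\eps^c\le S^{-c'}$. This gives (\ref{c}) and the upper bound on $\sup_E\Delta$.

In the opposite direction, we claim that for $Y\ge1$ and $\eps\le1$,
\begin{equation}\label{three}
\eps^{-2}\le C(Y^2+S).
\end{equation}
If $m\ge\frac12$, then $1/\eps=Y/m^2\le4Y$. If $m<\frac12$, then $b>\frac12$, so $\eps^{-2}\le2\kappa\ln(a^2/v^2)$. In this case
\[
a^3=\frac{2M\eps^2}{gm}=\frac{2M\eps^{3/2}}{g\sqrt Y}\le\frac{2M}g\le\kappa v^3\frac M{M_c},
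\]
and (\ref{three}) follows.

Choose $E$ so that $Y=\ln(1/\delta)/(2C)$, with $C$ from (\ref{main}). For small $\delta$ we have $\eps\le\eps_0$ by (\ref{two}), so $\Delta\ge\eps^C\delta^{1/2}$. By (\ref{three}) this exceeds $\delta$ when $S\le\delta^{-c}$, which proves (\ref{b}). For large $S$, the choice $Y=1$ gives the lower bound on $\sup_E\Delta$. Finally, for fixed $M$ and $E\to\infty$ we have $Y\to0$ and $\eps^{-2}\sim\frac\kappa2\ln E$. The last assertion then follows from (\ref{main}), and Theorem 2 is proved.

\medskip
Let us compare these results with the curvature criterion. Along the bottom of the valley, $r^2=2M/(g|\rho|)$, the Hessian determinant of the potential energy in (\ref{H}) equals $g^2\rho^2U''(\rho)$. It is negative for $0<|\rho|<ve^{-1/3}$. The linear formula of \cite{KKP} is exactly $W(ve^{-1/3})-U(v)$, the height above the vacuum of the point where this determinant changes sign. Since $W(\rho)\to0$ as $\rho\to0$, for $M>M_c$ every energy shell contains points of negative curvature. The Toda criterion thus signals instability at all energies, including those where by Theorem 1 all but an exponentially small share of the motions are regular.

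The results have the following limits. They concern $E>0$, which covers all motions when $M>M_c$, and they do not address the negative energies available for smaller $M$. The constants have not been computed. The lower bound on $\Delta$ excludes primary tori, but not small islands inside the layer. The regime (\ref{c}) and the return of order at high energy are caused by the growing logarithm in $U$. They are statements about the model (\ref{H}), and higher loops may change them in the field theory. The law (\ref{a}), (\ref{b}) does not need a large logarithm.

In conclusion, we have proved that the centrifugal term enlarges the region of regular dynamics of the Yang-Mills and Higgs fields, and we have found the order of the effect. For small $\eps$, the share of phase space outside the primary tori lies between two powers of $\eps\exp(-gM^2/2E^{3/2})$. For $M\ge2M_c$ and a small fixed tolerance, the critical density of energy is at least of order $g^{2/3}M^{4/3}$. It has exactly this order over the range in (\ref{b}), and for sufficiently large $M$ it is infinite.

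\begin{thebibliography}{99}
\bibitem{Book} T.S. Bir\'o, S.G. Matinyan, B. M\"uller, \emph{Chaos and Gauge Field Theory}, World Scientific, 1994.
\bibitem{Savvidy} G.K. Savvidy, Phys. Lett. B {\bf 130} (1983) 303.
\bibitem{Berman} G.P. Berman, Yu.I. Mankov, A.F. Sadreyev, Zh. Eksp. Teor. Fiz. {\bf 88} (1985) 705.
\bibitem{CW} S. Coleman, E. Weinberg, Phys. Rev. D {\bf 7} (1973) 1888.
\bibitem{MM} S.G. Matinyan, B. M\"uller, Phys. Rev. Lett. {\bf 78} (1997) 2515.
\bibitem{KK} V.I. Kuvshinov, A.V. Kuzmin, arXiv:nlin/0306037.
\bibitem{KKP} V.I. Kuvshinov, A.V. Kuzmin, V.A. Piatrou, arXiv:nlin/0511059.
\bibitem{Salasnich} L. Salasnich, \emph{Instability and chaos in spatially homogeneous field theories}, arXiv:math-ph/9902003.
\bibitem{Coil} F. Canfora et al., \emph{Exact oscillations and chaos on a non-Abelian coil}, arXiv:2309.04915.
\bibitem{Arnold} V.I. Arnold, Russian Math. Surveys {\bf 18}, no.~6 (1963) 85.
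\bibitem{N81} A.I. Neishtadt, J. Appl. Math. Mech. {\bf 45} (1981) 58.
\bibitem{N84} A.I. Neishtadt, J. Appl. Math. Mech. {\bf 48} (1984) 133.
\bibitem{Chirikov} B.V. Chirikov, \emph{Linear and nonlinear dynamical chaos}, arXiv:chao-dyn/9705003, \S3.1.
\bibitem{BG} G. Benettin, A. Giorgilli, J. Stat. Phys. {\bf 74} (1994) 1117.
\bibitem{GV} V. Gelfreich, A. Vieiro, arXiv:2411.03188.
\bibitem{Levin} B.Ya. Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., 1996, Lecture 11.
\bibitem{Lazutkin} V.F. Lazutkin, \emph{KAM Theory and Semiclassical Approximations to Eigenfunctions}, Springer, 1993.
\bibitem{Poschel} J. P\"oschel, Comm. Pure Appl. Math. {\bf 35} (1982) 653.
\bibitem{Shang} Z. Shang, J. Dynam. Differential Equations {\bf 12} (2000) 357.
\bibitem{KLS} L. Kofman, A. Linde, A.A. Starobinsky, Phys. Rev. D {\bf 56} (1997) 3258.
\bibitem{DLMF} F.W.J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge Univ. Press, 2010.
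\end{thebibliography}

\end{document}
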